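\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{T}{Theorem}
\newtheorem{Le}{Lemma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\title{Intervals in the Lagrange and Markov Dynamical Spectra: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Roma\~na and Moreira: after a small perturbation of a surface horseshoe of Hausdorff dimension greater than $1$, the Lagrange and Markov dynamical spectra of an open and dense set of $C^1$ functions persistently contain intervals. The original proof rests on the Moreira--Yoccoz theory of stable intersections of Cantor sets. We replace that theory by a counting argument and a union bound, and quote only textbook facts.
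\end{abstract}

\section{Introduction}

Several problems in dynamics and in number theory come down to deciding whether a sum of two regular Cantor sets contains an interval. An early example concerns the \textit{Lagrange spectrum} $L$, the set of finite values of
$$k(\alpha)=\limsup_{q\to\infty}\frac{1}{q\,\dist(q\alpha,\mathbb{Z})},\qquad \alpha\in\re\setminus\mathbb{Q}.$$
Hall \cite{Hall} found an interval in a sum of two Cantor sets of continued fractions, and it follows that $L$ contains a half-line. Freiman later determined the largest such half-line. The same results hold for the \textit{Markov spectrum}, which comes from the minima of indefinite binary quadratic forms (cf. \cite{CF}).

Both sets are obtained by evaluating $[a_0;a_1,\dots]+[0;a_{-1},a_{-2},\dots]$ along the orbits of the shift on sequences of positive integers. This suggests a general definition. For a diffeomorphism $\varphi$ of a compact surface $M$, a horseshoe $\Lambda$ and a continuous function $f\colon M\to\re$, the \textit{Lagrange} and \textit{Markov dynamical spectra} are
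$$L(f,\Lambda)=\Big\{\limsup_{n\to\infty}f(\varphi^n(z)):z\in\Lambda\Big\},\qquad
M(f,\Lambda)=\Big\{\sup_{n\in\mathbb{Z}}f(\varphi^n(z)):z\in\Lambda\Big\}.$$
We give a new proof of the following result of Roma\~na and Moreira \cite{RM}.

\medskip
\noindent{\bf Main Theorem.} \emph{Let $\varphi$ be a $C^2$-diffeomorphism with a horseshoe $\Lambda$ of Hausdorff dimension $HD(\Lambda)>1$. There are diffeomorphisms $\varphi_0$ arbitrarily $C^2$-close to $\varphi$ having a $C^2$-neighborhood $W$ with the following property. For each $\psi\in W$ there is an open and dense set $H_\psi\subset C^1(M,\re)$ such that
$$\inte L(f,\Lambda_\psi)\neq\emptyset\quad\text{and}\quad \inte M(f,\Lambda_\psi)\neq\emptyset\qquad\text{for all } f\in H_\psi,$$
where $\Lambda_\psi$ is the continuation of $\Lambda$.}

\medskip
\noindent{\bf Remark:} As in \cite{RM}, horseshoes are compact, transitive, locally maximal and of saddle type: locally they are products of two Cantor sets.

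\medskip
The proof in \cite{RM} obtains its intervals from two long papers of Moreira and Yoccoz \cite{MY1,MY2}, and we know of no earlier proof that avoids them. (For a later refinement of the theorem, see \cite{LM}.) No result of these papers is used here.

Our argument is as follows. The spectra contain a $C^1$ image of a product of two Cantor sets (Section \ref{S3}), so we need an open set of curves which all meet that product. Call a curve \emph{rich} if it comes within $\delta$ of the product at $\delta^{-2\kappa}$ well separated places, where $\kappa>0$ is fixed. At each of these places, use the dynamics to magnify the curve by $1/\delta$. A random translation of size $\delta$ makes the magnified curve rich with probability at least of order $\delta^{\kappa}$ (Section \ref{S4}). The translations can be taken independent, so the probability that all attempts fail is at most $\exp(-\text{const}\cdot\delta^{-\kappa})$. This is small enough for a union bound over a net of \emph{all} rich curves with bounded derivatives up to a high order. Thus, for one perturbation, every such curve can be magnified forever, and therefore meets the product (Section \ref{S5}).

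The strategy of making a set of configurations recurrent by independent random translations is due to Moreira and Yoccoz \cite{MY1}; it has been adapted to other settings in \cite{MS,Ta,AMZ}. Two changes make it short. First, we accept the small probability $\delta^\kappa$, which is available for every slope. So we need not steer the slopes into a set where Marstrand's theorem applies, and the scale recurrence lemma of \cite{MY1} disappears. Second, we magnify smooth curves in the surface and test them only against the unperturbed Cantor sets. So we need neither limit geometries nor estimates on how the invariant foliations move with the perturbation.

The counting in Section \ref{S4} is a variant of the multiscale method of Peres--Shmerkin \cite{PS} and Hochman--Shmerkin \cite{HS}. It averages over a finite net of directions, as Orponen does in \cite{Or}, and at each scale it counts pairs as in Kaufman \cite{Ka}. The control of high derivatives by rescaling is familiar from Yomdin \cite{Yo}, and the size of our net is the classical bound of \cite{KT}. The idea in Section \ref{S3} of inserting one high excursion into orbits of a smaller horseshoe comes from Hall's ray and from \cite{RM}.

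\section{Preliminaries}\label{S2}

\subsection{Standard facts about horseshoes}

A point of $\Lambda$ is a \emph{boundary point} unless $\Lambda$ accumulates on it from both sides along its stable manifold and from both sides along its unstable manifold. We use the following facts (cf. \cite[Chapter 4, Appendices 1 and 2]{PT}, \cite{KH}, and \cite[Chapters 4 and 5]{Fa}).

\begin{itemize}
\item[(F1)] A horseshoe has a continuation for all nearby diffeomorphisms, namely the maximal invariant set in a fixed isolating neighborhood. The conjugacy preserves boundary points. The Hausdorff dimension is the sum of those of the stable and unstable Cantor sets, and it varies continuously.

\item[(F2)] If $\varphi$ is $C^2$, the stable and unstable laminations extend to $C^1$ foliations near $\Lambda$. If $\varphi$ is $C^\infty$, the foliations can be taken locally invariant and $C^{1+\alpha}$ for some $\alpha>0$. There are Markov partitions into arbitrarily small disjoint rectangles bounded by leaves.

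\item[(F3)] (Newhouse--Palis) There is a non-empty finite union $P\subset\Lambda$ of periodic orbits such that all boundary points lie in $W^s(P)\cup W^u(P)$.

\item[(F4)] Let $p$ be a saddle of period $n_0$ with eigenvalues $1/\lambda$ and $\mu$, where $|\lambda|,|\mu|<1$. Its invariant manifolds have parametrizations $\iota^u,\iota^s\colon\re\to M$, as smooth as $\varphi$ and with unit speed at $0$, such that
$$\varphi^{-n_0}(\iota^u(\xi))=\iota^u(\lambda\xi),\qquad \varphi^{n_0}(\iota^s(\eta))=\iota^s(\mu\eta).$$
On compact intervals they depend continuously on $\varphi$ in the $C^2$ topology.

\item[(F5)] A $C^{1+\alpha}$ regular Cantor set $K$ has bounded distortion. It carries a measure giving mass comparable to $r^{HD(K)}$ to each interval of radius $r\le1$ centered in $K$. For each $r\le 1$, it splits into finitely many pieces of diameter at most $r$ whose mutual distances are at least a fixed multiple of $r$.
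\end{itemize}

By (F1) we may assume, after a first perturbation, that $\varphi$ is $C^\infty$. By Baire's theorem we may also assume that $\log|\lambda|/\log|\mu|$ is irrational for every periodic orbit in $\Lambda$.

\subsection{The sub-horseshoe}

Take a Markov partition so fine that one of its rectangles, $R$, is disjoint from $P$ and lies in a smooth chart. Distances, translations and derivatives near $R$ refer to this chart. The foliations also give $C^{1+\alpha}$ coordinates $(x,y)\colon R\to I\times J$, in which the stable leaves are vertical.

A \emph{branch} is an admissible itinerary $a$ that goes from $R$ to $R$, in $n_a\geq 1$ steps, with no visit to $R$ in between. It determines a vertical strip $R_a\subset R$ and a return map $T_a=\varphi^{n_a}|_{R_a}$. Different branches have disjoint strips. For a word $w=a_1\cdots a_n$ of branches put $T_w=T_{a_n}\circ\dots\circ T_{a_1}$. In the coordinates $(x,y)$,
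$$T_w\big(g^u_w(\xi),\eta\big)=\big(\xi,g^s_w(\eta)\big),\qquad(\xi,\eta)\in I\times J,$$
where $g^u_{vw}=g^u_v\circ g^u_w$ and $g^s_{vw}=g^s_w\circ g^s_v$. The next two lemmas are routine, and are proved in the Appendix.

\begin{Le}\label{L1}
There is a finite set $\A$ of branches such that the Cantor sets $K^u$ and $K^s$ generated by $(g^u_a)_{a\in\A}$ and $(g^s_a)_{a\in\A}$ satisfy $d:=HD(K^u)+HD(K^s)>1$. There is also a branch $b\notin\A$.
\end{Le}

\begin{Le}\label{L2}
For each $j\ge1$ there is $C_j$ such that, for all words $w$ in $\A\cup\{b\}$,
$$\|D^jT_w\|\le C_j\big(\inf|(g^u_w)'|\big)^{-j},\qquad \|D^jT_w^{-1}\|\le C_j\big(\inf|(g^s_w)'|\big)^{-j}.$$
\end{Le}

The spare strip $R_b$ will carry the perturbation. Let
$$Q=\bigcup_{a\in\A\cup\{b\}}\ \bigcup_{0\le i<n_a}\varphi^i(R_a),\qquad \tilde\Lambda=\bigcap_{n\in\mathbb{Z}}\varphi^n(Q).$$
Then $\tilde\Lambda$ is a sub-horseshoe of $\Lambda$. Fix a compact neighborhood $U$ of $Q$ that isolates it. Every orbit in $\tilde\Lambda$ meets $R$, so $\tilde\Lambda$ is disjoint from $P$. By (F3) and (F1), \emph{for $\psi$ near $\varphi$ the continuation $\tilde\Lambda_\psi=\bigcap_n\psi^n(U)$ contains no boundary point of $\Lambda_\psi$.}

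Fix a branch $o\in\A$, and let $p$ be the fixed point of $T_o$. It is not a boundary point, so it lies in the interior of $R$. From now on $\lambda,\mu,\iota^u,\iota^s$ refer to $p$, and a subscript $\psi$ denotes continuation. We reparametrize $x$ and $y$ so that $\iota^u(\xi)$ has coordinates $(\xi,0)$ and $\iota^s(\eta)$ has coordinates $(0,\eta)$. Then $g^u_o(\xi)=\lambda\xi$ and $g^s_o(\eta)=\mu\eta$. Put
$$X=K^u\times K^s,\qquad X_\psi=\big\{(\xi,\eta)\in\re^2:\ \iota^u_\psi(\xi)\in\tilde\Lambda_\psi,\ \iota^s_\psi(\eta)\in\tilde\Lambda_\psi\big\}.$$
For $m,n\ge0$, the map $(\xi,\eta)\mapsto(\lambda^m\xi,\mu^n\eta)$ sends $X$ into itself. The same holds for $X_\psi$, with $\lambda_\psi$ and $\mu_\psi$.

\section{The Dynamical Spectra and the Image of the Sub-Horseshoe}\label{S3}

In this section $\psi$ is any $C^2$-diffeomorphism near $\varphi$.

\subsection{The open and dense subset of $C^1(M,\re)$}

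If $z\in\Lambda_\psi\setminus\tilde\Lambda_\psi$ is homoclinic to the orbit of $p_\psi$, then $Y_z=\tilde\Lambda_\psi\cup\{\psi^n(z):n\ne0\}$ is a compact set that does not contain $z$. Let $H_\psi$ be the set of $f\in C^1(M,\re)$ such that, for some such $z$,
\begin{equation}\label{EH}
f(z)>\max_{Y_z}f,\qquad Df_z|_{E^s_z}\neq0,\qquad Df_z|_{E^u_z}\ne0.
\end{equation}

\begin{T}\label{T1}
The set $H_\psi$ is open and dense.
\end{T}

\begin{proof}[\bf Proof]
For each $z$ the conditions (\ref{EH}) are open. For density, start with a Morse function $f$. Since $\tilde\Lambda_\psi$ is nowhere dense, we may compose $f$ with a diffeomorphism near the identity so that it has no critical point in $\tilde\Lambda_\psi$. A maximum point of $f|_{\Lambda_\psi}$ is either a critical point or a boundary point, so $\max_{\Lambda_\psi}f>\max_{\tilde\Lambda_\psi}f$.

Points homoclinic to the orbit of $p_\psi$ are dense in $\Lambda_\psi$, so $f$ exceeds $\max_{\tilde\Lambda_\psi}f$ at one of them. Along its orbit, $f$ then attains a maximum, at a point $z$. A small perturbation supported near $z$, which raises $f(z)$ and adjusts $Df_z$, gives (\ref{EH}).
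\end{proof}

\subsection{A common subset of the two spectra}

\begin{T}\label{T2}
If $f\in H_\psi$, there is a $C^1$ function $F$ on a neighborhood $O$ of $0\in\re^2$, with both partial derivatives non-zero at $0$, such that
$$F(X_\psi\cap O)\subset L(f,\Lambda_\psi)\cap M(f,\Lambda_\psi).$$
\end{T}

\begin{proof}[\bf Proof]
Near $p_\psi$, the foliations of (F2) give $C^1$ submersions $x_\psi$ and $y_\psi$, constant on stable and on unstable leaves respectively, with $x_\psi\circ\iota^u_\psi=\mathrm{id}$ and $y_\psi\circ\iota^s_\psi=\mathrm{id}$. Take $z$ as in (\ref{EH}), and $n,m$ with $\psi^n(z)\in W^s_{loc}(p_\psi)$ and $\psi^{-m}(z)\in W^u_{loc}(p_\psi)$. The map $(x_\psi\circ\psi^n,\,y_\psi\circ\psi^{-m})$ sends $z$ to $0$, and the differentials of its components at $z$ have kernels $E^s_z$ and $E^u_z$. So it has a $C^1$ local inverse $A$, and $F=f\circ A$ has non-zero partial derivatives at $0$.

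Let $z'\in A(X_\psi\cap O)$. Then $\psi^n(z')$ lies on a local stable manifold of $\tilde\Lambda_\psi$, and $\psi^{-m}(z')$ lies on a local unstable manifold of $\tilde\Lambda_\psi$. Hence $\dist(\psi^j(z'),\tilde\Lambda_\psi)\to0$ as $|j|\to\infty$, uniformly in $z'$. By continuity of the finitely many remaining iterates, if $O$ is small then all the points $\psi^j(z')$, $j\neq0$, are as close to $Y_z$ as we wish. Thus $z'\in\Lambda_\psi$ by local maximality, and by (\ref{EH}) the maximum of $f$ on the union of $\tilde\Lambda_\psi$ and the orbit of $z'$ is $f(z')$. In particular $f(z')\in M(f,\Lambda_\psi)$.

Outside a finite central part, the itinerary of $z'$ is a concatenation of branches in $\A\cup\{b\}$. Cut it at visits to $R$, farther and farther out on both sides, to obtain blocks $\beta_1,\beta_2,\dots$ that exhaust it. Take a point of $\Lambda_\psi$ with forward itinerary $\beta_1\beta_2\cdots$. Its $\omega$-limit set contains $z'$, and is contained in the union of $\tilde\Lambda_\psi$ and the orbit of $z'$. So the $\limsup$ of $f$ along its orbit is $f(z')$, and $f(z')\in L(f,\Lambda_\psi)$.
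\end{proof}

\section{Curves Passing Near the Product of Two Regular Cantor Sets}\label{S4}

Put $\kappa=(d-1)/12$. Given a scale $\delta>0$, we say that a plane curve $\theta$ is \emph{$\varepsilon$-rich} if there are at least $\delta^{-2\kappa}$ times $t\in[-\frac12,\frac12]$, at mutual distances at least $\delta^{1/3}$, with $\dist(\theta(t),X)\le\varepsilon$. We will only use $\varepsilon=\delta$ and $\varepsilon=\delta/2$.

A \emph{regular family} is a family of $C^1$ maps $\Theta\colon[-1,1]^2\to\re^2$ of the form
$$\Theta(t,\tau)=(\Theta_1(t,\tau),\Theta_2(t)),\qquad\Theta(0,0)=0,$$
for which $\partial_t\Theta_1$, $\partial_\tau\Theta_1$ and $\Theta_2'$ are equicontinuous, uniformly bounded and uniformly bounded away from $0$.

\begin{T}\label{T3}
There is an integer $q\ge2$ with the following property. Given a regular family, if $n$ is large enough and $\delta=q^{-4n}$, then every $\Theta$ in the family satisfies
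$$\mathrm{Leb}\,\{\tau\in[-1,1]:\ \Theta(\cdot,\tau)\text{ is $\delta/2$-rich}\}\ge\delta^\kappa.$$
\end{T}

\begin{proof}[\bf Proof]
Here $C$ and $C_0$ denote constants depending only on $X$. We fix $q$ in Step 2.

\smallskip
\noindent\emph{Step 1: each function gives $q$ slopes.} The map $\Theta$ is a diffeomorphism onto its image, and $\Theta([-\frac12,\frac12]^2)$ contains a disc around $0$ of uniform radius. On this disc let $F$ be the $\tau$-component of $\Theta^{-1}$, so that the level sets of $F$ lie on the curves $\Theta(\cdot,\tau)$. The partial derivatives of the functions $F$ are again equicontinuous, bounded and bounded away from $0$.

Since $\log|\lambda|/\log|\mu|$ is irrational, the ratios $\mu^{m'}/\lambda^m$, with $m,m'$ even and larger than any given bound, are dense in $(0,\infty)$. So for $j=1,\dots,q$ we can choose a map $S_j(\xi,\eta)=(\lambda^m\xi,\mu^{m'}\eta)$, of norm at most $1/2$, such that $F_j=F\circ S_j/(\lambda^m\partial_\xi F(0))$ is defined on the closed unit disc and satisfies
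\begin{equation}\label{Egrad}
|\nabla F_j-(1,\pm j/q)|\le1/q.
\end{equation}
The sign is that of $\partial_\eta F(0)/\partial_\xi F(0)$. For fixed $q$, finitely many pairs $(m,m')$ suffice for the whole family. Note that $|\nabla F_j|\le2$ and $\partial_\xi F_j\ge1/2$.

\smallskip
\noindent\emph{Step 2: a tree of discs with few overlaps.} By (F5), $X$ carries a measure giving mass comparable to $r^d$ to each disc of radius $r\le1$ centered in $X$. Start with the unit disc at level $0$. Given a disc of level $i$, with center in $X$ and radius $r=q^{-i}$, choose $N=\lceil q^d/C\rceil$ points of $X$ within $r/2$ of its center and at mutual distances at least $3r/q$. The closed discs of radius $r/q$ around these points are its \emph{children}. Distinct discs of level $i$ are at least $q^{-i}$ apart.

Put $Z=N/q$. For a child $D$ define
$$m_j(D)=1+Z^{-1}\,\#\{D':\ D'\text{ has the same parent as }D,\ F_j(D')\cap F_j(D)\ne\emptyset\}.$$
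Let $v=(v_1,v_2)$ join the centers of two different children of a disc of radius $r$. If their images under $F_j$ meet, then $|v_1\pm jv_2/q|\le5r/q$ by (\ref{Egrad}). This holds for at most $21r/|v|$ values of $j$. Indeed, that is clear if $|v_2|\ge|v|/2$; otherwise the left side is at least $|v|/3$, which forces $q\le15r/|v|$.

At most $C(2^{-l}q)^d$ of the centers lie within $2^{-l}r$ of a given one, for $1\le 2^l\le q$. Since $d>1$, summing over $l$ shows that the sum of $r/|v|$ over the other children is at most $Cq^d$. Therefore
\begin{equation}\label{Eav}
\frac1q\sum_{j=1}^qm_j(D)\le1+\frac{q+Cq^d}{N}\le C_0\qquad\text{for every child }D.
\end{equation}
Fix $q$ so large that $C_0^2\le q^{\kappa/2}$ and $Z\ge q^{11\kappa}$.

\smallskip
\noindent\emph{Step 3: choice of a slope.} Call the discs of level $4n$ \emph{final}; they have radius $\delta$. A final disc is \emph{light} for $j$ if the product of $m_j$ over the $4n$ discs of positive level containing it is at most $\delta^{-\kappa/2}$. The logarithm of this product is non-negative. By (\ref{Eav}) and concavity, its average over $j$ is at most $4n\log C_0\le\frac12\log\delta^{-\kappa/2}$. So each final disc is light for at least half of the $j$. Fix $j$ for which at least half of the final discs are light.

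For a disc $D$ of level $i$ and $\tau\in\re$, we claim that
$$\sum_{D_*}\ \prod_{D_*\subset D'\subsetneq D}m_j(D')^{-1}\le Z^{4n-i},$$
where $D_*$ runs over the final discs in $D$ with $\tau\in F_j(D_*)$, and $D'$ over the discs of the tree. This follows by downward induction on $i$: if exactly $\nu$ children of $D$ have $\tau$ in their image, then each of them has $m_j\ge\nu/Z$. Since $m_j\ge1$, we deduce that
\begin{equation}\label{Elight}
\#\{D_*\subset D\ \text{light}:\ \tau\in F_j(D_*)\}\le\delta^{-\kappa/2}Z^{4n-i}.
\end{equation}

\smallskip
\noindent\emph{Step 4: counting.} Let $G(\tau)$ be the number of light discs whose image contains $\tau$. Each image has length at least $\delta$, so $\int G\ge Z^{4n}/2$. Also $G$ is supported in an interval of length $4$, and $G\le\delta^{-\kappa/2}Z^{4n}$ by (\ref{Elight}). Hence $G\ge Z^{4n}/16$ on a set of measure at least $\delta^{\kappa/2}/4$.

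For $\tau$ in this set, (\ref{Elight}) with $i=n$ shows that the light discs meeting $F_j^{-1}(\tau)$ occupy at least
$$\delta^{\kappa/2}Z^n/16\ge\delta^{-9\kappa/4}/16\ge\delta^{-2\kappa}$$
different discs of level $n$. So $F_j^{-1}(\tau)$ contains at least $\delta^{-2\kappa}$ points that are within $\delta$ of $X$ and at least $\delta^{1/4}$ apart. Since $S_j(X)\subset X$, their images under $S_j$ are within $\delta/2$ of $X$, and they lie on one level set of $F$. Passing from $F_j$ to $F$, and from points to times $t$, shrinks the measure and the separation by factors independent of $\delta$ and $\Theta$. For small $\delta$ these quantities still exceed $\delta^\kappa$ and $\delta^{1/3}$.
\end{proof}

\section{The Image of the Product by a Real Function}\label{S5}

\begin{T}\label{T4}
There are $\varphi_0$ arbitrarily $C^2$-close to $\varphi$ and a $C^2$-neighborhood $W$ of $\varphi_0$ with the following property. If $\psi\in W$ and $F$ is a $C^1$ function on a neighborhood $O$ of $0\in\re^2$, with both partial derivatives non-zero at $0$, then $\inte F(X_\psi\cap O)\ne\emptyset$.
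\end{T}

The proof uses three lemmas. They magnify curves, choose $\varphi_0$, and iterate.

\subsection{Magnifying curves}

Put $\xi_0=g^u_b(0)$. Take closed discs $V_1$ and $V_2$ centered at $\iota^u(\xi_0)$ and at $p$, whose concentric doubles satisfy $2V_1\subset\inte R_b$ and $2V_2\subset\inte R_o$. On these doubles define $x_1=x\circ T_b=(g^u_b)^{-1}\circ x$ and $x_2=y$, and put
$$\pi(z_1,z_2)=(x_1(z_1),x_2(z_2)).$$
We take $V_1$ so small that some constant unit vector $e_0$ is transverse to the level curves of $x_1$ on $2V_1$. Fix $\ell$ so that the arcs with coordinates $\{\xi_0\}\times\mu^\ell J$ and $\lambda^\ell I\times\{0\}$ lie in the interiors of $\frac12V_1$ and $\frac12V_2$. Fix $k\ge3$ with $4/(k-1)<\kappa$.

From now on $C$ denotes constants that depend only on the choices made so far. We will choose a large $B$, then a small $c>0$, and finally a small $\delta=q^{-4n}$. The estimates $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$. They may depend on $B$ and $c$, but are uniform in the curves. On pairs of points we use the maximum norm, and a $C^j$ norm is the maximum over the derivatives of order at most $j$. Put $e=ce_0$.

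Let $\mathcal{C}$ be the set of $C^k$ curves $\Gamma=(\gamma_1,\gamma_2)\colon[-2,2]\to V_1\times V_2$ with
$$|(x_i\circ\gamma_i)'|\ge c\ \ (i=1,2),\qquad|\Gamma'|\le Bc,\qquad|D^j\Gamma|\le1\ \ (2\le j\le k),$$
and let $\mathcal{G}$ be the set of $\Gamma\in\mathcal{C}$ such that $\pi\circ\Gamma$ is $\delta$-rich. These sets are defined using only $\varphi$.

For example, put $c_1=c\max(1,\sup|(g^u_b)'|)$. If $B$ is large and $c$ is small, the curves
\begin{equation}\label{Estart}
\Gamma^{\sigma,\tau}(t)=\big(\iota^u(\xi_0+c_1(t+\tau)),\ \iota^s(c_1\sigma t)\big),\qquad1\le|\sigma|\le2/|\mu|,\quad|\tau|\le1,
\end{equation}
belong to $\mathcal{C}$. The maps $(t,\tau)\mapsto\pi(\Gamma^{\sigma,\tau}(t))$ form a regular family. So by Theorem \ref{T3}, for small $\delta$, \emph{for each $\sigma$ there is $\tau$ with $\Gamma^{\sigma,\tau}\in\mathcal{G}$.}

\begin{Le}\label{L3}
If $B$ is large and $c$ is small, there is $\Omega>1$ such that the following holds for all small $\delta$. Let $\Gamma\in\mathcal{C}$ and $|t_*|\le\frac12$, with $\dist(\pi(\Gamma(t_*)),X)\le\delta$. Then there are words $v,w$ in $\A$, a time $t_0=t_*+O(\delta)$ and a number $|\tau_0|\le\Omega-1$ such that the maps
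$$\Phi_\tau(z_1,z_2)=\big(T_{bv}(z_1+\delta(\tau_0+\tau)e),\ T_w^{-1}(z_2)\big),\qquad|\tau|\le1,$$
have the following properties.
\begin{itemize}
\item[(a)] $\Phi_\tau$ is defined on the closed $c\delta$-neighborhood $\mathcal{D}$ of $\Gamma([t_0-2\delta,t_0+2\delta])$, and there $\|D^j\Phi_\tau\|\le C\delta^{-j}$ for $1\le j\le k$.
\item[(b)] If a curve $\Delta$ in $\mathcal{D}$ has $|\Delta'|\le2Bc\delta$ and $|D^j\Delta|\le\delta^j$ for $2\le j\le k$, then $|D^j(\Phi_\tau\circ\Delta)|\le1$ for $2\le j\le k$.
\item[(c)] The curve $\Gamma_\tau(t)=\Phi_\tau(\Gamma(t_0+\delta t))$ belongs to $\mathcal{C}$ with room to spare: it lies in $\frac12V_1\times\frac12V_2$, and the bounds on its first derivatives hold with $2c$ and $Bc/2$ in place of $c$ and $Bc$.
\item[(d)] The maps $\Theta(t,\tau)=\pi(\Gamma_\tau(t))$, for all choices of $\delta$, $\Gamma$ and $t_*$ together, form a regular family.
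\end{itemize}
\end{Le}

\begin{proof}[\bf Proof]
Take $(\xi,\eta)\in X$ within $\delta$ of $\pi(\Gamma(t_*))$. Let $s=|(x_1\circ\gamma_1)'(t_*)|$, so that $c\le s\le CBc$. Among the words $v=v'o^\ell$ in $\A$ with $\xi\in g^u_{v'}(I)$, take the shortest for which $g=g^u_{vb}$ satisfies $\sup|g'|\le s\delta/(3c)$. By bounded distortion,
\begin{equation}\label{Eg}
\frac{s\delta}{Cc}\le|g'|\le\frac{s\delta}{3c},\qquad g(0)=\xi+O(\delta).
\end{equation}
Choose $w=o^\ell w'$ in the same way, using $\eta$, $x_2\circ\gamma_2$, and $g^s_w$ in place of $g$. Since $|(x_2\circ\gamma_2)'|\ge c$ and $|Dx_1(e)|\ge c/C$, we can find first $t_0=t_*+O(\delta)$ and then $\tau_0=O(1)$ with
$$x_2(\gamma_2(t_0))=g^s_w(0),\qquad x_1(\gamma_1(t_0)+\delta\tau_0e)=g(0).$$
The bound on $\tau_0$ defines $\Omega$. We now treat the first component. The second is handled in the same way, without the translation.

Let $z(t,\tau)=\gamma_1(t_0+\delta t)+\delta(\tau_0+\tau)e$. Since $Dx_1$ is uniformly continuous and $|\gamma_1''|\le1$,
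\begin{equation}\label{Ez}
|\partial_t(x_1\circ z)|=(s+o(1))\delta,\qquad c\delta/C\le|\partial_\tau(x_1\circ z)|\le Cc\delta.
\end{equation}
So every point $z'$ within $c\delta$ of some $z(t,\tau)$ lies in $2V_1$ and has $|x_1(z')-g(0)|\le Cs\delta$. By (\ref{Eg}), $x_1(z')\in g([-Cc,Cc])$, where $[-Cc,Cc]\subset\inte I$ for small $c$. Hence $T_{bv}$ is defined near $z'$, and
\begin{equation}\label{Econj}
x_1(T_{bv}(z'))=g^{-1}(x_1(z'))\in[-Cc,Cc],\qquad y(T_{bv}(z'))=g^s_{bv}(y(z'))\in\mu^\ell J.
\end{equation}
By bounded distortion $|(g^u_{bv})'|$ is comparable to $|g'|\ge\delta/C$, so Lemma \ref{L2} gives (a).

By (a), each term in the chain rule for $D^j(\Phi_\tau\circ\Delta)$ is bounded by $C$ times a product of factors $|D^i\Delta|/\delta$, whose orders $i$ add up to $j$. A factor is at most $2Bc$ if $i=1$, and at most $\delta$ otherwise. For $j\geq2$ the sum is therefore at most $C((Bc)^2+\delta)\le1$, if $c$ is small in terms of $B$. This is (b).

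By (\ref{Eg}), (\ref{Ez}) and (\ref{Econj}), we have $\Theta_1(0,0)=0$ and
\begin{equation}\label{ETheta}
2c\le|\partial_t\Theta_1|\le Cc,\qquad c/(CB)\le|\partial_\tau\Theta_1|\le Cc.
\end{equation}
The $t$-derivative of $y(T_{bv}(z(t,\tau)))$ is $O(\delta)$. Since $(x_1,y)$ is a $C^1$ chart, the first component of $\Gamma_\tau$ has speed at most $Cc$, and we take $B\ge2C$. By (\ref{Econj}) and the choice of $\ell$, it lies in $\frac12V_1$ for small $c$. Together with (b), this gives (c).

Finally, by (a), the first and second derivatives of $(t,\tau)\mapsto\Gamma_\tau(t)$ are $O(1)$. As $D\pi$ is uniformly continuous, the derivatives of the maps $\Theta$ are equicontinuous. With (\ref{ETheta}), this gives (d).
\end{proof}

\subsection{The random perturbation}

\begin{Le}\label{L4}
For small $\delta$ there are a diffeomorphism $\varphi_0$, equal to $\varphi$ outside $2V_1$ and at $C^2$-distance $O(\delta^{1/5})$ from it, and a finite set $\mathcal{N}\subset\mathcal{G}$, which is $\delta^3$-dense in $\mathcal{G}$ for the $C^1$ norm, with the following property. For each $\Gamma\in\mathcal{N}$, one can choose $t_*$ and $\tau$ in Lemma \ref{L3} so that
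\begin{itemize}
\item[(i)] $\pi\circ\Gamma_\tau$ is $\delta/2$-rich;
\item[(ii)] on $\mathcal{D}$ we have $\Phi_\tau=\varphi_0^{n_1}\times\varphi_0^{-n_2}$ for some $n_1,n_2\ge1$, and the orbit segments involved lie in $Q$.
\end{itemize}
\end{Le}

\begin{proof}[\bf Proof]
\emph{The net.} For a curve in $\mathcal{G}$, record its derivatives of orders $0,\dots,k-1$, rounded to multiples of $\delta^4$, on a grid of times with step $\delta^{4/(k-1)}$. By Taylor's formula, curves with the same record are $O(\delta^4)$-close in $C^1$. Let $\mathcal{N}$ contain one curve for each record that occurs. Then
\begin{equation}\label{Enet}
\log\#\mathcal{N}=O\big(\delta^{-4/(k-1)}\log(1/\delta)\big)=o(\delta^{-\kappa}).
\end{equation}

\emph{The perturbations.} Let $r=\delta^{2/5}$. By (F5), split $K^u$ into pieces $K_i$ of diameter at most $r$, at mutual distances at least $r/C$. The sets
$$A_i=\{z\in V_1:\dist(x_1(z),K_i)\le\delta\}$$
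are also at mutual distances at least $r/C$. Take smooth functions $\chi_i$ with disjoint supports in $2V_1$, such that $\|\chi_i\|_{C^2}\le Cr^{-2}$ and $\chi_i=1$ within $r/C$ of $A_i$ (for a larger $C$). Let the $\omega_i$ be independent and uniform in $[-\Omega,\Omega]$, and put
$$\varphi_\omega=\varphi\circ\zeta_\omega,\qquad\zeta_\omega(z)=z+\delta\sum_i\omega_i\chi_i(z)\,e.$$
The $C^2$-distance from $\zeta_\omega$ to the identity is $O(\delta r^{-2})=O(\delta^{1/5})$.

\emph{The union bound.} Fix $\Gamma\in\mathcal{N}$, and apply Lemma \ref{L3} at each of the $\delta^{-2\kappa}$ or more times $t_*$ that make $\pi\circ\Gamma$ rich. Each point $\gamma_1(t_*)$ lies in some $A_i$. Different times give different indices $i$, because their values of $x_1\circ\gamma_1$ differ by at least $c\delta^{1/3}>r+2\delta$.

Consider one such time and its index $i$. For $(z_1,z_2)\in\mathcal{D}$ we have $\zeta_\omega(z_1)=z_1+\delta\omega_ie$. The words $v$ and $w$ do not contain $b$, so the perturbation acts at no other step of the two orbit segments. Therefore (ii) holds for $\varphi_\omega$ whenever $\omega_i=\tau_0+\tau$ with $|\tau|\le1$, whatever the other coordinates of $\omega$ are. By Lemma \ref{L3}(d) and Theorem \ref{T3}, the set of $\tau$ satisfying (i) has measure at least $\delta^\kappa$.

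So each time $t_*$ succeeds on an event of probability at least $\delta^\kappa/(2\Omega)$ that depends only on its own $\omega_i$. The probability that all of them fail is at most $\exp(-\delta^{-\kappa}/(2\Omega))$. By (\ref{Enet}), some $\omega$ works for all $\Gamma\in\mathcal{N}$, and we take $\varphi_0=\varphi_\omega$.
\end{proof}

\subsection{Persistence}

Fix a small $\delta$, and $\varphi_0$ as in Lemma \ref{L4}. Only finitely many maps $\Phi=\varphi_0^{n_1}\times\varphi_0^{-n_2}$ occur there. Choose a $C^2$-neighborhood $W$ of $\varphi_0$ such that, for $\psi\in W$, each $\Psi=\psi^{n_1}\times\psi^{-n_2}$ satisfies $\|\Psi-\Phi\|_{C^2(\mathcal{D})}\le\delta^4$ and the corresponding $\psi$-orbit segments lie in $U$.

The next lemma allows two errors. The term $E$ is needed because $\psi$ is only $C^2$-close to $\varphi_0$, and the map $h$ because $F$ is only $C^1$.

\begin{Le}\label{L5}
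Let $\psi\in W$. Let $(\tilde\gamma_1,\tilde\gamma_2)=\Gamma+E$ and $h\colon[-1,1]\to\re$, where
\begin{equation}\label{Estate}
\Gamma\in\mathcal{G},\qquad\|E\|_{C^2}\le\delta^3,\qquad\|h-\mathrm{id}\|_{C^1}\le\delta^3.
\end{equation}
Then there is $t\in[-1,1]$ such that the forward $\psi$-orbit of $\tilde\gamma_1(h(t))$ and the backward $\psi$-orbit of $\tilde\gamma_2(t)$ stay in $U$.
\end{Le}

\begin{proof}[\bf Proof]
Take $\hat\Gamma\in\mathcal{N}$ within $\delta^3$ of $\Gamma$ in $C^1$, and let $t_0$, $\Phi=\Phi_\tau$ and $\Psi$ be associated to it as above. For $|t|\le2$ put
$$\Delta(t)=\big(\tilde\gamma_1(h(t_0)+\delta t),\ \tilde\gamma_2(t_0+\delta t)\big).$$
Define $\Delta_0$ in the same way, after replacing the two components of $E$ by their first-order Taylor polynomials at $h(t_0)$ and at $t_0$. Then
$$\|\Delta-\Delta_0\|_{C^2}=O(\delta^5),\qquad\|\Delta_0-\hat\Gamma(t_0+\delta\,\cdot)\|_{C^1}=O(\delta^3).$$
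These three curves lie in $\mathcal{D}$, and their first two derivatives are $O(\delta)$. By Lemma \ref{L3}(a), composing with $\Phi$ multiplies their $C^1$ and $C^2$ distances by $O(1/\delta)$. Define
$$\Gamma^+=\Phi\circ\Delta_0,\qquad E^+=\Psi\circ\Delta-\Gamma^+,\qquad h^+(t)=\frac{h(t_0+\delta t)-h(t_0)}{\delta}.$$
We check that this triple satisfies (\ref{Estate}) again.

The curve $\Gamma^+$ is $O(\delta^2)$-close to $\hat\Gamma_\tau$ in $C^1$. So Lemma \ref{L3}(c) gives the conditions of order $0$ and $1$ in the definition of $\mathcal{C}$, and Lemma \ref{L4}(i) shows that $\pi\circ\Gamma^+$ is $\delta$-rich. Lemma \ref{L3}(b), applied to $\Delta_0$, bounds the higher derivatives. Thus $\Gamma^+\in\mathcal{G}$. Next,
$$\|E^+\|_{C^2}\le\|\Psi\circ\Delta-\Phi\circ\Delta\|_{C^2}+\|\Phi\circ\Delta-\Phi\circ\Delta_0\|_{C^2}=O(\delta^4)\le\delta^3.$$
Finally, $h^+(0)=0$ and $(h^+)'(t)=h'(t_0+\delta t)$, so $\|h^+-\mathrm{id}\|_{C^1}\le\delta^3$.

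Writing $\Gamma^++E^+=(\tilde\gamma_1^+,\tilde\gamma_2^+)$, we have for $|t|\le1$
$$\big(\tilde\gamma_1^+(h^+(t)),\ \tilde\gamma_2^+(t)\big)=\Psi\big(\tilde\gamma_1(h(t_0+\delta t)),\ \tilde\gamma_2(t_0+\delta t)\big).$$
Repeating the construction gives nested compact intervals $[-1,1]\supset[t_0-\delta,t_0+\delta]\supset\cdots$, on which the two orbits stay in $U$ for longer and longer times. Their common point is the required $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
The negative $\varphi$-iterates of $\iota^u(I)$ and the non-negative $\varphi$-iterates of $\iota^s(J)$ lie in $Q\setminus R_b$. Hence $\iota^u_{\varphi_0}=\iota^u$ on $I$ and $\iota^s_{\varphi_0}=\iota^s$ on $J$. By (F4) we can shrink $W$ so that, for $\psi\in W$:
\begin{itemize}
\item the corresponding $\psi$-iterates of $\iota^u_\psi(I)$ and $\iota^s_\psi(J)$ lie in $U$;
\item replacing $\iota^u,\iota^s$ by $\iota^u_\psi,\iota^s_\psi$ changes each curve (\ref{Estart}) by at most $\delta^3$ in $C^2$;
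\item $|\mu_\psi|\ge|\mu|/2$.
\end{itemize}
A point whose whole $\psi$-orbit lies in $U$ belongs to $\tilde\Lambda_\psi$. So Lemma \ref{L5} shows that, whenever $\Gamma^{\sigma,\tau}\in\mathcal{G}$ and $\|h-\mathrm{id}\|_{C^1}\le\delta^3$,
\begin{equation}\label{Ehit}
\big(\xi_0+c_1(h(t)+\tau),\ c_1\sigma t\big)\in X_\psi\qquad\text{for some }t\in[-1,1].
\end{equation}

Now let $F$ be as in the statement. For each large $m$ choose $m'$ such that $\sigma_m=-\lambda_\psi^m\,\partial_\xi F(0)/(\mu_\psi^{m'}\partial_\eta F(0))$ satisfies $1\le|\sigma_m|\le1/|\mu_\psi|$. Along a subsequence $\sigma_m\to\sigma$, and then
$$F_m(\xi,\eta):=\frac{F(\lambda_\psi^m\xi,\mu_\psi^{m'}\eta)-F(0)}{\lambda_\psi^m\,\partial_\xi F(0)}\ \longrightarrow\ \xi-\frac{\eta}{\sigma}$$
in $C^1$ on compact sets. Choose $\tau$ with $\Gamma^{\sigma,\tau}\in\mathcal{G}$, and consider the equation
$$F_m\big(\xi_0+c_1(h(t)+\tau),\ c_1\sigma t\big)=a,\qquad|t|\le1.$$
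For the limit function and $a=\xi_0+c_1\tau$, its solution is $h=\mathrm{id}$. Fix a large $m$ in the subsequence. By the implicit function theorem, for all $a$ in an interval around $\xi_0+c_1\tau$ there is a solution with $\|h-\mathrm{id}\|_{C^1}\le\delta^3$. By (\ref{Ehit}), this interval is contained in $F_m(X_\psi\cap(I\times J))$. For large $m$, the map $(\xi,\eta)\mapsto(\lambda_\psi^m\xi,\mu_\psi^{m'}\eta)$ sends $X_\psi\cap(I\times J)$ into $X_\psi\cap O$. Hence $F(X_\psi\cap O)$ contains an interval.
\end{proof}

\section{Proof of the Main Theorem}

After the preliminary perturbation of Section \ref{S2}, take $\varphi_0$ and $W$ from Theorem \ref{T4}, close enough to $\varphi$ for Section \ref{S3} to apply. Let $\psi\in W$. By Theorem \ref{T1}, $H_\psi$ is open and dense in $C^1(M,\re)$. For $f\in H_\psi$, Theorem \ref{T2} gives a set $F(X_\psi\cap O)$ contained in both $L(f,\Lambda_\psi)$ and $M(f,\Lambda_\psi)$. By Theorem \ref{T4}, this set has non-empty interior. \hfill$\square$

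\medskip
\noindent{\bf Remark:} If $\varphi$ is $C^l$ with $l\geq 2$, then $\varphi_0$ can be taken $C^l$-close to it. It suffices to use $\delta=q^{-4ln}$, with final discs of level $4ln$, and to divide $\kappa$ and the separation exponents $1/4$, $1/3$, $2/5$ by $l$. One then takes $Z\ge q^{11l\kappa}$ in Section \ref{S4}, and the perturbation has $C^l$ size $O(\delta^{3/5})$.

\section{Appendix}

\subsection{The dimension of the sub-horseshoe}

\begin{proof}[\bf Proof of Lemma \ref{L1}]
By (F1), choose $0<d_u<HD(x(\Lambda\cap R))$ and $0<d_s<HD(y(\Lambda\cap R))$ with $d_u+d_s>1$. The itineraries of length $n$ starting in $R$ give a cover of $x(\Lambda\cap R)$ by disjoint intervals whose lengths tend to $0$. So the sum of the $d_u$-th powers of these lengths tends to infinity. By transitivity, each itinerary can be prolonged by a bounded number of steps so as to end in $R$, and this shrinks its interval by a bounded factor.

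For large $n$, bounded distortion thus gives finitely many words $w$ of branches, with disjoint intervals $g^u_w(I)$, such that $\sum_w\inf|(g^u_w)'|^{d_u}>1$. The Cantor set generated by these maps has dimension at least $d_u$ (cf. \cite[Chapter 4]{PT}). Do the same for $d_s$, and let $\A$ consist of all branches that occur in the two sets of words.

An orbit in $\Lambda$ can leave $R$, stay near an orbit of $P$ for an arbitrarily long time, and come back. So there are infinitely many branches, and one of them is not in $\A$.
\end{proof}

\subsection{The derivatives of the return maps}

\begin{proof}[\bf Proof of Lemma \ref{L2}]
Let $w=a_1\cdots a_n$, $w_i=a_1\cdots a_i$ and $\rho_i=\inf|(g^u_{w_i})'|$, with $\rho_0=1$. Since $(x,y)$ is a $C^1$ chart, bounded distortion and hyperbolicity give
$$\|DT_{a_{i+1}\cdots a_n}\|\le C\rho_i/\rho_n,\qquad\rho_n/\rho_i\le C\theta^{n-i}$$
for some $\theta<1$. This settles $j=1$. For $j\ge2$, the chain rule gives
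$$D^jT_{w_{i+1}}=DT_{a_{i+1}}\cdot D^jT_{w_i}+r_i,$$
where $r_i$ is a sum, with bounded coefficients, of products of lower derivatives of $T_{w_i}$ of total order $j$. By induction on $j$, $\|r_i\|\le C\rho_i^{-j}$. Therefore
$$\|D^jT_w\|\le C\sum_{i<n}\frac{\rho_i}{\rho_n}\,\rho_i^{-j}=C\rho_n^{-j}\sum_{i<n}\Big(\frac{\rho_n}{\rho_i}\Big)^{j-1}\le C_j\rho_n^{-j}.$$
The same argument for $\varphi^{-1}$ gives the second estimate.
\end{proof}

\end{document}
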